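\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Un}{{\textstyle\bigcup}}

\title{Solving Russian cards problems with Boolean announcements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantification over Boolean announcements is motivated by the synthesis of epistemic protocols, notably in cards cryptography. The main synthesis question there is the generalized Russian cards problem. Alice, Bob and Eve hold $a$, $b$ and $c$ cards. Can Alice and Bob learn the deal by public announcements, while Eve learns the owner of none of their cards? We study protocols of unrestricted length. If Eve's probabilities have to stay almost unchanged, and $(\ln b)^2\le a\le b$, we show that the largest solvable $c$ is of order $b$. If Eve only has to stay uncertain, it is $O(a^2b)$. For every $c\ge3$, three cards for Alice are necessary, and they are sufficient when $b$ is large. The least number of announcements then lies between $2\log_a c-O(1)$ and $2\log_{a-1}c+O(1)$. In particular, no fixed number of announcements suffices for all solvable sizes.
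\end{abstract}

\section{Introduction}\label{sec.intro}

In Boolean arbitrary public announcement logic (\textit{BAPAL})~\cite{bapal}, the formula $\Diamond\varphi$ says that some truthful announcement of a Boolean formula makes $\varphi$ true. Van Ditmarsch and French motivate such quantifiers by protocol synthesis: given an epistemic goal, is there any way to reach it by communication? Their first example is cards cryptography, where every public announcement is equivalent to a Boolean one.

The main synthesis question in that area is the \emph{generalized Russian cards problem}~\cite{russian,albert}. A deck is dealt to Alice, Bob and Eve, who receive $a$, $b$ and $c$ cards. Alice and Bob talk in public, following a protocol that Eve knows. In the end they must know the deal, and Eve must not know the owner of any card other than her own. For a single size $(a,b,c)$ this is a finite question. What has remained open is which sizes are solvable (see~\cite{geometric}), and with how many announcements. The validity $\Diamond\Diamond\varphi\to\Diamond\varphi$ of \textit{BAPAL} does not bound that number, because a player can only announce what she knows, and a protocol has to succeed on every deal.

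Most known solutions have two announcements. They are based on designs~\cite{albert,swanson}, modular sums~\cite{additive,rajsbaum} or finite geometry~\cite{geometric}, and if Alice speaks first they require $c<a$~\cite{albert}. The size $(4,4,2)$ needs three announcements~\cite{three}. The four-step \emph{colouring protocol} of Cord\'on-Franco, van Ditmarsch, Fern\'andez-Duque and Soler-Toscano~\cite{colouring} solves certain sizes with $a$ a prime power, $c=O(a^2)$ and $b=O(c^2)$. To our knowledge no published protocol lets $c$ grow while $a$ stays fixed. Swanson and Stinson~\cite{swanson} ask in addition that Eve's probability for the owner of each card does not change. Landerreche and Fern\'andez-Duque~\cite{almost} let it change by a factor $1\pm\eps$, which we call \emph{$\eps$-safety}. The constructions for both notions have two steps. Bounds for protocols of any length were known for a different task, the exchange of a secret key, in which the cards need not stay hidden~\cite{fpr,fw}.

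We allow any number of announcements and obtain three results. Let $a\le b$.

\begin{quote}\it
For $a\ge(\ln b)^2$, the {\bf threshold for $\eps$-safe solutions} is $c=\Theta(b)$.
\end{quote}
There is an $\eps$-safe solution for all $c\le\gamma b$, where $\gamma>0$ only depends on $\eps$, and there is none for $c>6b/(1-\eps)$ (Theorem~\ref{thm.threshold}). No divisibility conditions are involved. So Eve may hold a constant fraction of the deck, even when Alice holds polylogarithmically many cards.

\begin{quote}\it
Against any $c\ge3$, {\bf three cards are necessary and sufficient} for Alice, and for fixed $a$ the {\bf shortest solution} has length $\Theta(\log c)$.
\end{quote}
If $a\le2$ there is no solution, whatever $b$ is. If $a\ge3$ there is an $\eps$-safe solution for all large $b$, and the least length lies between $2\log_ac-O(1)$ and $2\log_{a-1}c+O(1)$ (Theorem~\ref{thm.three}). Thus there are solvable sizes that need arbitrarily many announcements.

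\begin{quote}\it
There is {\bf no solution of any length} if $c\ge(a^2+3a+1)(a+b)$.
\end{quote}
This concerns the original problem, without any condition on probabilities (Theorem~\ref{thm.weak}). For $(\ln b)^2\le a\le b^{o(1)}$, the largest solvable $c$ in the original problem is therefore $b^{1+o(1)}$.

The closest earlier work is~\cite{colouring}. From it we take the idea that Bob colours the possible hands and Alice names the colour of hers, together with the notions of swap and hue. We repeat this exchange, we replace the lines of a vector space by a sparse random family of hands, and we show that each round reduces a suitable measure of Bob's uncertainty by a constant factor. The analysis uses two standard tools for expanders: their $\ell_1$ isometry property~\cite{berinde}, and a closure operation of the kind found in proof complexity~\cite{ar}. The upper bound on $c$ for $\eps$-safety runs a protocol on overlapping hands, in the spirit of~\cite{fpr,fw}, and uses the cut-and-paste argument of~\cite{bjks}.

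Section~\ref{sec.defs} defines protocols and their properties, and Section~\ref{sec.safety} collects some consequences of safety. Section~\ref{sec.imp} contains the negative results. Section~\ref{sec.prot} constructs the protocols and ends with the first two theorems above.

\section{Card deals and protocols}\label{sec.defs}

Given are positive integers $a,b,c$ and a \emph{deck} $D$ of $n=a+b+c$ cards. A $k$-set is a set of $k$ cards, and $\one_X$ is the characteristic function of $X\subseteq D$.

\subsection{Deals and announcements}

A \emph{deal} is a partition $(A,B,C)$ of $D$ into an $a$-set, a $b$-set and a $c$-set, the \emph{hands} of Alice, Bob and Eve. All deals are equally likely. They are the states of an epistemic model in which each player only sees her own hand, and whose atoms say who holds which card. Every announcement by Alice amounts to a Boolean of the form `my hand belongs to the family $\cA$', and likewise for Bob.

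\begin{defi}[Protocol]
A \emph{protocol} is a finite rooted tree. Each inner node has a \emph{speaker}, Alice or Bob, and the speakers alternate along every branch. For each hand of the speaker's size, the node carries a probability distribution on its children. The speaker draws a child according to her hand and announces it.
\end{defi}

Alternation is no restriction, as consecutive announcements by one player can be merged. Non-deterministic protocols, as in~\cite{colouring}, are included by taking uniform distributions.

For a node $v$, let $\alpha_v(A)$ be the product of the probabilities with which Alice, holding $A$, makes her announcements on the path to $v$. Define $\beta_v(B)$ similarly for Bob. The deal $(A,B,C)$ reaches $v$ with probability $\alpha_v(A)\beta_v(B)$. As the tree can be run on any two hands, we have
\begin{equation}\label{eq.sum}
\sum_{v\text{ a leaf}}\alpha_v(A)\beta_v(B)=1
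\end{equation}
for all $a$-sets $A$ and $b$-sets $B$, whether or not they are disjoint. We put
\[ \cA_v=\{A\mid\alpha_v(A)>0\},\qquad \cB_v=\{B\mid\beta_v(B)>0\}. \]
If Alice speaks at $v$, then $\cB_u=\cB_v$ for all children $u$ of $v$, and $\cA_v$ is the union of the families $\cA_u$. The same holds with the players exchanged. A deal $(A,B,C)$ is \emph{possible at} $v$ if $A\in\cA_v$ and $B\in\cB_v$. The \emph{length} of a protocol is the largest depth of a node at which some deal is possible.

\subsection{Solutions}

\begin{defi}[Safe pair]
A pair $(\cA,\cB)$ of a family of $a$-sets and a family of $b$-sets is \emph{safe} if, for all disjoint $A\in\cA$ and $B\in\cB$ and all $x\in A\cup B$, there are $A'\in\cA$ and $B'\in\cB$ such that $A'\cup B'=A\cup B$ and $x$ lies in exactly one of $A$ and $A'$.
\end{defi}

\begin{defi}[Solution]
A protocol is \emph{informative} if distinct deals that are possible at the same leaf always differ both in Alice's hand and in Bob's hand. It is \emph{safe} if $(\cA_v,\cB_v)$ is safe for all leaves $v$. A \emph{solution} for $(a,b,c)$ is a protocol that is informative and safe.
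\end{defi}

\begin{defi}[$\eps$-Safety]
Let $0<\eps<1$. A protocol is \emph{$\eps$-safe} if for every leaf $v$, every hand $C$ of Eve in a deal possible at $v$, and every $x\notin C$,
\[ \Big|\Pr(x\in A\mid C,v)-\frac a{a+b}\Big|\le\eps\,\frac{\min\{a,b\}}{a+b}. \]
\end{defi}

Safety is the weak $1$-security of~\cite{swanson}. For $a\le b$, $\eps$-safety is the $\eps$-strong security of~\cite{almost}, with a non-strict inequality and for any length. It implies safety, because the displayed probability then lies strictly between $0$ and $1$.

\section{Results on safety}\label{sec.safety}

The three lemmas of this section are used in the negative results.

\begin{lem}\label{lem.node}
In a safe protocol, $(\cA_v,\cB_v)$ is safe for every node $v$.
\end{lem}
\begin{proof}
A deal that is possible at $v$ is possible at some leaf $u$ below $v$. Safety at $u$ gives the required hands, and $\cA_u\subseteq\cA_v$ and $\cB_u\subseteq\cB_v$.
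\end{proof}

A \emph{weight} is a function $\omega:D\to\Nat$, extended to sets of cards by summation. For a non-empty family $\cF$, we let $\cF^\omega$ consist of its members of least weight.

\begin{lem}\label{lem.face}
If $(\cA,\cB)$ is a safe pair of non-empty families, then so is $(\cA^\omega,\cB^\omega)$.
\end{lem}
\begin{proof}
Let $A\in\cA^\omega$ and $B\in\cB^\omega$ be disjoint. If $A'\in\cA$ and $B'\in\cB$ have the same union, then $\omega(A')+\omega(B')=\omega(A)+\omega(B)$. So both have least weight.
\end{proof}

A set of cards \emph{blocks} $\cF$ if it meets every member of $\cF$. We write $\tau(\cF)$ for the least size of such a set.

\begin{lem}\label{lem.block}
If $(\cA,\cB)$ is a safe pair of non-empty families, then $\tau(\cB)\le\tau(\cA)+a$ and $\tau(\cA)\le\tau(\cB)+b$.
\end{lem}
\begin{proof}
Let $X$ block $\cA$. Choose $A\in\cA$ with $|A\cap X|$ least, and let $x\in A\cap X$. Suppose that some $B\in\cB$ avoids $X\cup A$. Every $A'\in\cA$ contained in $A\cup B$ then has $A'\cap X\subseteq A\cap X$, and equality holds by the choice of $A$. So all these $A'$ contain $x$, against safety. Hence $X\cup A$ blocks $\cB$. The other inequality is symmetric.
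\end{proof}

\section{Impossibility}\label{sec.imp}

From here on we apply Lemma~\ref{lem.node} without mention.

\subsection{The number of announcements}

Suppose that several disjoint hands of Alice are compatible with one hand of Bob. Safety lets us trade each of them for a hand containing a card of our choice. This limits what Bob can exclude in one announcement. For a node $v$ let $k(v)=\tau(\cB_v)-1$. So every set of at most $k(v)$ cards is avoided by a member of $\cB_v$. At the root, $k(v)=a+c$.

\begin{lem}\label{lem.step}
Let $v$ be a node of a solution with $\cA_v\ne\emptyset$ and $k(v)\ge2a$. Then two deals possible at $v$ give Bob the same hand, so $v$ is not a leaf. Moreover, $v$ has a child $u$ with $\cA_u\neq\emptyset$ such that $k(u)=k(v)$ if Alice speaks at $v$, and $k(u)\ge\lfloor k(v)/a\rfloor$ if Bob does.
\end{lem}
\begin{proof}
Let $m=\lfloor k(v)/a\rfloor\ge2$. By Lemma~\ref{lem.block}, $\tau(\cA_v)>k(v)-a\ge(m-1)a$. So we can choose $m$ pairwise disjoint hands in $\cA_v$, one after the other. Their union has at most $k(v)$ cards and is therefore avoided by some $B_0\in\cB_v$. This proves the first claim.

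If Alice speaks, take any child $u$ with $\cA_u\ne\emptyset$. If Bob speaks, take a child $u$ with $B_0\in\cB_u$, and let cards $x_1,\dots,x_m$ be given. By induction on $i\le m$ we find $B_i\in\cB_u$ avoiding $x_1,\dots,x_i$, such that $m-i$ of the chosen hands avoid $B_i\cup\{x_1,\dots,x_i\}$. If $x_{i+1}\notin B_i$, we keep $B_i$ and discard one hand, namely the one containing $x_{i+1}$ if there is one. If $x_{i+1}\in B_i$, take a remaining hand $A$. Safety at $u$ gives $B_{i+1}\in\cB_u$ with $B_{i+1}\subseteq(A\cup B_i)\setminus\{x_{i+1}\}$, and we discard $A$. In the end $B_m$ avoids all $m$ cards. So $k(u)\ge m$.
\end{proof}

\begin{prop}\label{prop.length}
If $a=1$ there is no solution. If $a\ge2$, every solution has length at least $2\lfloor\log_a\frac{a+c}2\rfloor-1$.
\end{prop}
\begin{proof}
Start at the root and follow Lemma~\ref{lem.step}. For $a=1$ this never ends, but the tree is finite. For $a\ge2$ let $r=\lfloor\log_a\frac{a+c}2\rfloor$, where we may assume $r\geq1$. As long as Bob has spoken at most $r-1$ times we have $k(v)\ge\lfloor(a+c)/a^{r-1}\rfloor\ge2a$. So we reach an inner node of depth $2r-2$ at which a deal is possible. That deal is also possible at one of its children.
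\end{proof}

The lemma also explains the bound $c=O(a^2)$ in~\cite{colouring}. If $a+c\ge2a^2$, then after announcements by Alice, Bob and Alice, Bob may still not know the deal, and a fourth announcement by himself does not help him.

\subsection{Hands of two cards}

\begin{prop}\label{prop.two}
If $a=2$ and $c\ge3$, there is no solution.
\end{prop}
\begin{proof}
Suppose there is one. A \emph{configuration} at a node $v$ is a tuple $(B,A_1,A_2,y)$ with $B\in\cB_v$, $A_1,A_2\in\cA_v$ and $y\in\Un\cA_v$, such that $B$, $A_1$, $A_2$ and $\{y\}$ are pairwise disjoint. There is a configuration at the root, as $n\ge b+5$. There is none at a leaf, as the protocol is informative. We get a contradiction by showing that if $v$ has a configuration, then so has one of its children.

If Bob speaks, take a child that retains $B$. If Alice speaks, take a child $u$ with $A_1\in\cA_u$. Write $\cB$ for $\cB_v=\cB_u$. Both $(\cA_v,\cB)$ and $(\cA_u,\cB)$ are safe. We make two observations about any configuration $(B,A_1,A_2,y)$ at $v$ with $A_1\in\cA_u$.

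First, $A_2\subseteq\Un\cA_u$. For let $x\in A_2$. Safety at $v$ gives $B'\in\cB$ with $x\in B'\subseteq A_2\cup B$. As $B'$ avoids $A_1$, safety at $u$ gives a member of $\cA_u$ that contains $x$.

Second, if $\{y,z\}\in\cA_v$, then there is a configuration $(B',A_1',\{y,z\},y')$ at $v$ with $A_1'\in\cA_u$ and $y'\in\Un\cA_u$. Indeed, if $z\in A_1$, we use safety at $u$ to redistribute $A_1\cup B$ so that $z\in B$. Next, if $z\in B$, we use safety at $v$ to redistribute $A_2\cup B$ so that $z\in A_2$. We still have a configuration with $A_1\in\cA_u$, and now $z\notin A_1\cup B$. Choose $y'\in A_2\setminus\{z\}$. By the first observation, $(B,A_1,\{y,z\},y')$ is as required.

We apply the second observation twice, first to any $\{y,z\}\in\cA_v$ and then to some $\{y',z'\}\in\cA_u$. The result is a configuration at $u$.
\end{proof}

\subsection{Large hands for Eve}

We now follow $\tau(\cA_v)$ along a branch. It starts near $n$, it has to end small, and by Lemma~\ref{lem.block} it moves in steps of at most $s:=a+b$. We show that for large $c$ there is a long interval that it cannot enter.

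\begin{lem}\label{lem.creep}
Let $v$ be a node of a safe protocol at which some deal is possible, and let $\omega$ be a weight that vanishes on at least $s$ cards. If the least weight of a member of $\cA_v$ is $j\ge1$, then $\tau(\cA_v^\omega)\le(j+1)s$.
\end{lem}
\begin{proof}
Let $u$ run through the path from the root to $v$. The least weights in $\cA_u$ and in $\cB_u$ start at $0$ and never decrease, and at each step at most one of them changes. Consider the first $u$ where one of them is positive, so that the other is $0$. If $A\in\cA_u^\omega$ and $B\in\cB_u^\omega$ were disjoint, a card of positive weight in $A\cup B$ could not change owner within $(\cA_u^\omega,\cB_u^\omega)$, against Lemma~\ref{lem.face}. So any member of $\cB_u^\omega$ blocks $\cA_u^\omega$, and $\tau(\cA_u^\omega)\le b$.

Consider a later step. If the least weight in $\cA_u$ stays the same, then $\cA_u^\omega$ can only shrink, and $\tau(\cA_u^\omega)$ does not increase. Otherwise Alice has spoken and $\cB_u^\omega$ is unchanged. By Lemmas~\ref{lem.face} and~\ref{lem.block}, applied before and after the step, $\tau(\cA_u^\omega)$ then increases by at most $s$. This happens at most $j$ times.
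\end{proof}

\begin{thm}\label{thm.weak}
If $c\ge(a^2+3a+1)(a+b)$, there is no solution for $(a,b,c)$.
\end{thm}
\begin{proof}
Let $r=\sum_{j=1}^a(j+1)s=a(a+3)s/2$. The assumption says that $n\ge2r+2s$. Suppose there is a solution, and fix the branch to a leaf at which some deal $(A,B,C)$ is possible. We claim that for every node $v$ on this branch,
\begin{equation}\label{eq.gap}
\tau(\cA_v)\le n-r-s\quad\text{implies}\quad\tau(\cA_v)\le r.
\end{equation}
Let $X$ block $\cA_v$, with $|X|\le n-r-s$, and start with $\omega=\one_X$. As long as the least weight $j$ in $\cA_v$ is at most $a$, use Lemma~\ref{lem.creep} to choose a set $R$ of at most $(j+1)s$ cards that blocks $\cA_v^\omega$, and add $\one_R$ to $\omega$. This increases the least weight. So the successive values of $j$ are distinct members of $\{1,\dots,a\}$, and the sets $R$ have at most $r$ cards in total. In particular $\omega$ always vanishes on at least $s$ cards, as the lemma demands. In the end every member of $\cA_v$ has weight above $a$, to which $X$ contributes at most $a$. So the union of the sets $R$ blocks $\cA_v$. This proves~\eqref{eq.gap}.

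At the root, $\tau(\cA_v)=n-a+1>n-r-s$. At the leaf, $A$ is the only member of $\cA_v$ that avoids $B$, so $\tau(\cA_v)\le b+1\le r\le n-r-s$. Take the first node $v$ on the branch with $\tau(\cA_v)\le n-r-s$. It is reached by an announcement of Alice, which leaves Bob's family unchanged. Two applications of Lemma~\ref{lem.block} give $\tau(\cA_v)>n-r-2s\ge r$. This contradicts~\eqref{eq.gap}.
\end{proof}

For $\eps$-safety the factor $a^2$ disappears. The reason is that if $c$ is much larger than $b$, Eve can guess most of Alice's hand.

\begin{prop}\label{prop.strong}
If $a\le b$ and $(a,b,c)$ has an $\eps$-safe solution, then $c\le6b/(1-\eps)$.
\end{prop}
\begin{proof}
Draw a deal $(A,B,C)$ and run the protocol to a leaf $v$. Then draw a second deal $(A',B',C)$, independently, from the conditional distribution given $C$ and $v$. Let $J=|A\setminus A'|=|A\cap B'|$.

Given $C$ and $v$, the numbers $p_x=\Pr(x\in A\mid C,v)$ have sum $a$ and are at most $(1+\eps)/2$. The expected size of $A\cap A'$ is $\sum_xp_x^2\le a(1+\eps)/2$. Hence $\Ex J\ge\theta a$, where $\theta=(1-\eps)/2$.

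We now bound $\Pr(J=j)$. Let $N=\binom na\binom{b+c}b$ be the number of deals. Let $\Pi_v$ be the set of ordered pairs of deals $(A,B,C)$, $(A',B',C)$ that are possible at the leaf $v$ and have $|A\setminus A'|=j$. For such a pair put $y=\alpha_v(A)\beta_v(B)$ and $y'=\alpha_v(A')\beta_v(B')$. Let $Y$ be the sum of these products over all deals in which Eve holds $C$. The probability to draw this pair and this leaf is $yy'/(NY)$. As $Y\ge\max\{y,y'\}$,
\[ \frac{yy'}{Y}\le\sqrt{yy'}\le\tfrac12\big(\alpha_v(A)\beta_v(B')+\alpha_v(A')\beta_v(B)\big). \]
The set $\Pi_v$ is closed under exchanging the two deals, so
\[ \Pr(J=j)\le\frac1N\sum_v\sum_{\Pi_v}\alpha_v(A)\beta_v(B'). \]
Since the protocol is informative, a member of $\Pi_v$ is determined by $A$ and $B'$. By~\eqref{eq.sum}, the double sum is therefore at most the number of pairs $(A,B')$ with $|A\cap B'|=j$. That number is $\binom na\binom aj\binom{b+c}{b-j}$. We obtain
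\[ \Pr(J=j)\le\binom aj\frac{b(b-1)\cdots(b-j+1)}{(c+1)\cdots(c+j)}\le\binom aj\Big(\frac bc\Big)^j. \]
By Jensen's inequality, $e^{\theta a}\le\Ex\,e^J\le(1+eb/c)^a\le e^{eab/c}$. So $c\le eb/\theta\le6b/(1-\eps)$.
\end{proof}

\section{Protocols}\label{sec.prot}

In this section $a\le b$ and $w=a+c$. We describe Bob's hand by its complement, the $w$-set $W=A\cup C$. We use Chernoff's bound in the following form: for $0<\delta\le1$, a binomial variable with mean $y$ deviates from $y$ by more than $\delta y$ with probability at most $2e^{-\delta^2y/3}$.

\subsection{Repeated colouring}

\begin{defi}[Code]
A \emph{code} is a family $\cK$ of $a$-sets, its \emph{words}, with union $D$. It is \emph{$(d,\eta)$-even} if for every $c$-set $C$ and every $x\notin C$, the number of words that contain $x$ and avoid $C$ lies between $e^{-\eta}d$ and $e^{\eta}d$.
\end{defi}

Any family of $a$-sets that satisfies these bounds with $d>0$ has union $D$, and thus is a code.

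\begin{defi}[Colouring and hue, after~\cite{colouring}]
A \emph{colouring} of a code $\cK$ is a map $f:\cK\to\{1,\dots,q\}$, for some $q$, such that all classes $\cK^i=f^{-1}(i)$ are codes. A \emph{swap} turns a $w$-set $W$ into $(W\setminus K)\cup K'$, where $K$ and $K'$ are words of the same colour, $K\subseteq W$, and $K'$ avoids $W\setminus K$. The \emph{$f$-hue} of $W$ consists of the sets that can be reached from $W$ by swaps.
\end{defi}

Swaps can be undone, so the hues partition the $w$-sets. The next definition has a parameter $g\ge1$.

\begin{defi}[Resolvable]
A $w$-set $W$ is \emph{$0$-resolvable} in $\cK$ if it contains at most one word. It is \emph{$(k+1)$-resolvable} in $\cK$ if there is $H\subseteq\cK$ with $|H|\le g$ such that, for every colouring $f$ that is injective on $H$, all sets in the $f$-hue of $W$ are $k$-resolvable in all classes of $f$.
\end{defi}

Given $\eps$, $g$ and a number of rounds $T\ge0$, we put
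\begin{equation}\label{eq.par}
\eta=\frac{\eps}{8(T+1)},\qquad q=\Big\lceil\frac{2g^2}\eta\Big\rceil,\qquad d_k=q^{T-k}\,\frac{100}{\eta^2}\ln\frac{4qn^{c+1}}\eta\quad(0\le k\le T).
\end{equation}

\begin{prop}\label{prop.protocol}
If there is a $(d_0,\eta)$-even code $\cK$ in which every $w$-set is $T$-resolvable, then $(a,b,c)$ has an $\eps$-safe solution of length $2T+2$.
\end{prop}
\begin{proof}
The protocol is as follows.
\begin{enumerate}
\item Alice announces a permutation $\pi$ of $D$, drawn uniformly from those for which her hand is a word of $\cK_0:=\pi\cK$.
\item Rounds $k=1,\dots,T$ follow. Call $f:\cK_{k-1}\to\{1,\dots,q\}$ \emph{good for $W$} if all its classes are $(d_k,(k+1)\eta)$-even, and all sets in the $f$-hue of $W$ are $(T-k)$-resolvable in all its classes. Bob announces a map $f_k$, drawn uniformly from those that are good for $W$. Alice announces $f_k(A)$, and $\cK_k$ is the class of that colour.
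\item Bob announces $C$.
\end{enumerate}
For hands that occur in no deal possible at the current node, the distributions are arbitrary.

\paragraph*{The protocol can be executed}
We show by induction that $\cK_k$ is $(d_k,(k+1)\eta)$-even and that $W$ is $(T-k)$-resolvable in it. For $k=0$ this is the assumption. Suppose it holds for $k-1$, and let $H$ witness that $W$ is resolvable. Draw a map $f$ uniformly at random. It fails to be injective on $H$ with probability at most $g^2/q\le\eta/2$. For each colour, each $C$ and each $x\notin C$, the number of words of that colour that contain $x$ and avoid $C$ is binomial. Its mean lies between $e^{-k\eta}d_k\ge d_T/3$ and $e^{k\eta}d_k$. By Chernoff's bound with $\delta=\eta/2$, it is within a factor $e^{\eta}$ of its mean, except with probability $2e^{-\eta^2d_T/36}\le\eta/(2qn^{c+1})$. There are at most $qn^{c+1}$ such numbers. So at least a fraction $1-\eta$ of all maps is good for $W$, and any good map establishes the claim for $k$.

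After round $T$, the hand $A$ is the only word of $\cK_T$ contained in $W$. So Bob knows $C$. As he announces it, the protocol is informative.

\paragraph*{The protocol is $\eps$-safe}
Let $(A,B,C)$ be possible at a leaf $v$. In every deal that is possible at $v$, Alice holds a word of $\cK_T$ that avoids $C$. Conversely, let $A'$ be such a word and let $W'=A'\cup C$. For every $k$ we have $f_k(A')=f_k(A)$, so $W'$ and $W$ have the same $f_k$-hue, and $f_k$ is also good for $W'$. So the deal with hands $A'$ and $C$ is possible at $v$.

We compare the probabilities with which these deals reach $v$. Alice chooses $\pi$ among $|\cK|\,a!\,(n-a)!$ permutations, whatever her hand is. In each round Bob chooses among a fraction between $1-\eta$ and $1$ of all maps. The other announcements are determined by the deal. So the probabilities differ by a factor of at most $(1-\eta)^{-T}\le e^{2T\eta}$. As $\cK_T$ is $(d_T,(T+1)\eta)$-even, for all $x,y\notin C$,
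\[ \frac{\Pr(x\in A\mid C,v)}{\Pr(y\in A\mid C,v)}\le e^{2T\eta}e^{2(T+1)\eta}\le e^{\eps/2}\le1+\eps. \]
The average of $\Pr(x\in A\mid C,v)$ over $x\notin C$ is $a/(a+b)$. This gives $\eps$-safety.
\end{proof}

\subsection{Sparse codes}

It remains to find codes in which all $w$-sets are resolvable. The difficulty is that a hue may be very large, and that swaps can assemble words which were not there before. We control this by means of expansion.

\begin{defi}[Sparse code]
A code is \emph{$(\kappa,g)$-sparse} if $|\Un S|\ge(a-\kappa)|S|$ for every set $S$ of at most $g$ words. We use two types of $(\kappa,g)$-sparse codes, each with two further parameters $\kappa'$ and $m$.
\begin{itemize}
\item \emph{Type I}: $a\ge3$, distinct words share at most one card, and
\[ \kappa=\kappa'=1,\qquad m=w,\qquad g=2w(w+1). \]
\item \emph{Type II}:
\[ \kappa=a/30,\qquad\kappa'=a/15,\qquad m=2w/a,\qquad g=34w/a. \]
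\end{itemize}
\end{defi}

For both types we have $m\ge1$, $m\ge w/(a-2\kappa)$ and $g\ge4m$. The classes of a colouring have the same type as the code. In this subsection $\cK$ is a code of either type.

We record the words that are added to or removed from a set by a vector $\lambda\in\Int^\cK$. Let $\delta_K$ be the unit vector of the word $K$, and let $\partial\lambda=\sum_K\lambda_K\one_K$. We write $P(\lambda)$ for the sum of the positive entries of $\lambda$, and $N(\lambda)$ for the sum of the absolute values of the negative entries. The same sums over the words containing a card $x$ are $P_x(\lambda)$ and $N_x(\lambda)$. The following lemma is a form of the $\ell_1$ isometry property of~\cite{berinde}.

\begin{lem}\label{lem.collision}
Let $Z\subseteq D$, and suppose that $|\Un S\setminus Z|\ge(a-\sigma)|S|$ for all subsets $S$ of the support of $\lambda$. Then
\[ \sum_{x\in Z}\big(P_x(\lambda)+N_x(\lambda)\big)+\sum_{x\notin Z}\min\{P_x(\lambda),N_x(\lambda)\}\le\sigma\big(P(\lambda)+N(\lambda)\big). \]
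\end{lem}
\begin{proof}
We omit $\lambda$ from the notation. Apply the assumption to $S_h=\{K\mid|\lambda_K|\ge h\}$ for $h=1,2,\dots$ and add the results. We have $\sum_h|S_h|=P+N$, and $x\in\Un S_h$ for at most $\max\{P_x,N_x\}$ values of $h$. So $\sum_{x\notin Z}\max\{P_x,N_x\}\ge(a-\sigma)(P+N)$. Subtract this from $\sum_{x\in D}(P_x+N_x)=a(P+N)$.
\end{proof}

\begin{defi}[Admissible vector]
A vector $\lambda\in\Int^\cK$ is \emph{admissible} for a $w$-set $W$ if $\one_W+\partial\lambda\ge0$ and $P(\lambda)\le N(\lambda)\le m$.
\end{defi}

However long a sequence of swaps is, its net effect is admissible.

\begin{lem}\label{lem.track}
Let $W'$ be in the $f$-hue of $W$. There is a vector $\lambda$, admissible for $W$ and with sum $0$ on every colour class, such that $\one_{W'}=\one_W+\partial\lambda$. If moreover $\lambda'$ is admissible for $W'$, then $\lambda+\lambda'$ is admissible for $W$.
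\end{lem}
\begin{proof}
We first show that $\one_W+\partial\mu\ge0$ and $P(\mu)\le N(\mu)\le2m$ imply that $\mu$ is admissible. The support of $\mu$ has at most $4m\le g$ words, and $\min\{P_x(\mu),N_x(\mu)\}\ge N_x(\mu)-\one_W(x)$. Lemma~\ref{lem.collision} with $Z=\emptyset$ gives $aN(\mu)-w\le2\kappa N(\mu)$. So $N(\mu)\le w/(a-2\kappa)\le m$.

Now start with the zero vector and add $\delta_{K'}-\delta_K$ for each swap. This preserves the sums on the colour classes and increases $N$ by at most $1\le m$. So the vector stays admissible. Finally, $\mu=\lambda+\lambda'$ satisfies $\one_W+\partial\mu=\one_{W'}+\partial\lambda'\ge0$, its sum is at most $0$, and $N(\mu)\le2m$.
\end{proof}

Next we select the words to which Bob has to give distinct colours.

\begin{lem}\label{lem.core}
For every $w$-set $W$ there is $H\subseteq\cK$ with $|H|\le g$ such that, for $Z=W\cup\Un H$, every $S\subseteq\cK\setminus H$ with $|S|\le2m$ satisfies $|\Un S\setminus Z|\ge(a-\kappa')|S|$.
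\end{lem}
\begin{proof}
Start with $H=\emptyset$. As long as some $S$ violates the inequality, add its words to $H$. We have to show that $|H|$ stays at most $g$.

For type I, each addition decreases the integer $|Z|-(a-1)|H|$, which starts at $w$. After $w+1$ additions it would be negative, while $|H|\le2m(w+1)=g$. This contradicts sparsity, so there are at most $w$ additions.

For type II, we always have $|Z|\le w+(a-2\kappa)|H|$. By sparsity, $|H|\le g$ therefore implies $|H|\le w/\kappa=g-2m$. So the next addition again leaves $|H|\le g$.
\end{proof}

\subsection{Progress in one round}

We fix notation for the next three lemmas. Given a code $\cK$ of either type and a $w$-set $W$, take $H$ and $Z$ as in Lemma~\ref{lem.core}. Let $f$ be a colouring that is injective on $H$, and let $i$ be a colour. If $H$ has a word of colour $i$, we call it $K_i$ and put $u=\delta_{K_i}$. Otherwise we put $u=0$.

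Let $\mu$ be admissible for $W$. We write $\mu^i$, $\mu^H$ and $\mu^O$ for its restrictions to $\cK^i$, to $H$ and to $\cK\setminus H$, all extended by zeros. The \emph{excess} of $\mu$ is
\[ \xi(\mu)=N(\mu^i+u)=N_i+r. \]
Here $N_i$ is the contribution to $N(\mu^O)$ of the words of colour $i$, and $r=\max\{0,-\mu_{K_i}-1\}$, with $r=0$ if there is no $K_i$. So the excess counts the removed words of colour $i$, apart from one copy of $K_i$.

Put $P_O=P(\mu^O)$, $N_O=N(\mu^O)$ and $P_Z=\sum_{x\in Z}P_x(\mu^O)$. Outside $Z$ both $\one_W$ and $\partial\mu^H$ vanish, so there $P_x(\mu^O)\ge N_x(\mu^O)$. The support of $\mu^O$ has at most $2m$ words. Lemmas~\ref{lem.collision} and~\ref{lem.core} thus give
\begin{equation}\label{eq.outer}
aN_O+P_Z\le\kappa'(P_O+N_O).
\end{equation}

\begin{lem}\label{lem.last}
Suppose that for all $f$ and $i$ as above, $\xi(\mu)=0$ whenever $\mu$ is admissible for $W$, has sum $-1$ on $\cK^i$, and has sum $0$ on every other class. Then $W$ is $1$-resolvable.
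\end{lem}
\begin{proof}
Let $W'$ be in the $f$-hue of $W$, with $\lambda$ as in Lemma~\ref{lem.track}. Let $K\subseteq W'$ be a word of colour $i$. Then $-\delta_K$ is admissible for $W'$, so the assumption applies to $\mu=\lambda-\delta_K$. The vector $\mu^i+u$ has no negative entries and its sum is at most $0$, so it is zero. Thus $\delta_K=\lambda^i+u$, which determines $K$.
\end{proof}

\begin{lem}\label{lem.typeone}
In a code of type I, every $w$-set is $(\lceil\log_{a-1}c\rceil+1)$-resolvable.
\end{lem}
\begin{proof}
Let $t(W,\cK)$ be the largest value of $N(\lambda)-P(\lambda)$ for $\lambda$ admissible for $W$. It measures how many words can be taken out of $W$. We abbreviate it to $t$ and note that $t\ge0$. Let $\mu$ be admissible for $W$, with sum $-t'$ on $\cK^i$ and sum $0$ on every other class. We claim that
\begin{equation}\label{eq.token}
t\ge t'+(a-2)\,\xi(\mu).
\end{equation}

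Let $Q$ be the sum of the positive entries of $\mu$ on the words of $H$ whose colour is not $i$. Each such word is the only one of its colour in $H$, and $\mu$ has sum $0$ on that colour. So its entry is balanced by negative entries of that colour outside $H$. Therefore $Q\le N_O-N_i$.

Define the \emph{deficit} of a function $y:D\to\Int$ as $\sum_x\max\{0,-y(x)\}$. Take $y=\one_W+\partial\mu^H$. It vanishes outside $Z$, and $y(x)\ge-P_x(\mu^O)$ everywhere. So its deficit is at most $P_Z$. If $r>0$, then for $x\in K_i$ we have $y(x)\le-r+P_x(\mu^H)$, so adding $r$ to $y(x)$ lowers the deficit by at least $r-P_x(\mu^H)$. As every other word shares at most one card with $K_i$, we then also have $\sum_{x\in K_i}P_x(\mu^H)\le Q$. Hence, whether or not $r>0$, the deficit of $\one_W+\partial(\mu^H+ru)$ is at most $P_Z-ar+Q$.

Every card lies in a word. So by adding at most $P_Z-ar+Q$ unit vectors to $\mu^H+ru$ we obtain a vector $\nu$ with $\one_W+\partial\nu\ge0$ and $N(\nu)\le m$. Either $\nu$ is admissible or $N(\nu)-P(\nu)<0$. In both cases $t\ge N(\nu)-P(\nu)$. The sum of $\mu^H$ is $-t'-P_O+N_O$, and $P_O-P_Z\ge(a-1)N_O$ by~\eqref{eq.outer}. Therefore
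\begin{align*}
t&\ge t'+P_O-N_O-r-(P_Z-ar+Q)\\
&\ge t'+(a-2)N_O+(a-1)r-(N_O-N_i)\\
&= t'+(a-3)N_O+N_i+(a-1)r\\
&\ge t'+(a-2)(N_i+r),
\end{align*}
where the last step uses $a\ge3$ and $N_O\ge N_i$. This proves~\eqref{eq.token}.

We now show by induction on $k$, for all codes of type I, that $t\le(a-1)^k$ implies that $W$ is $(k+1)$-resolvable. For $k=0$, apply~\eqref{eq.token} with $t'=1$, and then Lemma~\ref{lem.last}. Let $k\ge1$, and let $W'$ be in the $f$-hue of $W$, with $\lambda$ as in Lemma~\ref{lem.track}. Let $\lambda'$, supported on $\cK^i$, attain $t'=t(W',\cK^i)$. Then~\eqref{eq.token} applies to $\mu=\lambda+\lambda'$. The sum of $\mu^i+u$ is at most $1-t'$, so $\xi(\mu)\ge t'-1$. It follows that
\[ t'-1\le\frac{t-1}{a-1}<(a-1)^{k-1}. \]
So $t'\le(a-1)^{k-1}$, and $W'$ is $k$-resolvable in $\cK^i$ by the induction hypothesis.

Finally, summing $\one_W+\partial\lambda\ge0$ over all cards gives $t\le\lfloor w/a\rfloor\le c$.
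\end{proof}

\begin{lem}\label{lem.typetwo}
In a code of type II, every $w$-set is $(\lceil\log_{5/3}m\rceil+1)$-resolvable.
\end{lem}
\begin{proof}
This time we use $\Phi=\Phi(W,\cK)$, the largest value of $N(\lambda)$ for $\lambda$ admissible for $W$. Let $\mu$ be admissible for $W$, so that $P(\mu)+N(\mu)\le2\Phi$. By~\eqref{eq.outer}, $N_i\le N_O\le2\Phi/15$. If $r>0$, then every $x\in K_i$ has $N_x(\mu)\ge r+1$, and thus $P_x(\mu)\ge r$. Lemma~\ref{lem.collision} with $Z=\emptyset$ then gives $ar\le2\kappa\Phi$, that is, $r\le\Phi/15$. Together,
\[ \xi(\mu)\le\Phi/5. \]

We show by induction on $k$, for all codes of type II, that $\Phi<5(5/3)^k$ implies that $W$ is $(k+1)$-resolvable. This suffices, as $\Phi\le m$. For $k=0$ the integer $\xi(\mu)$ is always $0$, and Lemma~\ref{lem.last} applies. Let $k\ge1$, and let $W'$ be in the $f$-hue of $W$, with $\lambda$ as in Lemma~\ref{lem.track}. Let $\lambda'$, supported on $\cK^i$, attain $\Phi(W',\cK^i)$, and put $\mu=\lambda+\lambda'$. Then $\lambda'=(\mu^i+u)-(\lambda^i+u)$, and the sum of $\lambda^i+u$ is at most $1$. So
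\[ N(\lambda')\le N(\mu^i+u)+P(\lambda^i+u)\le\xi(\mu)+1+\xi(\lambda)\le1+2\Phi/5. \]
This is less than $3(5/3)^k=5(5/3)^{k-1}$. So $W'$ is $k$-resolvable in $\cK^i$.
\end{proof}

\subsection{Existence of solutions}

We obtain our codes by a random choice. Assume $c\le b$ and take the parameters~\eqref{eq.par}. The \emph{random family} contains each $a$-set independently with probability $\rho=d_0/\binom{a+b-1}{a-1}$. In each application we will have $\rho\le1$.

\begin{lem}\label{lem.random}
The random family has the following properties.
\begin{enumerate}
\item It is a $(d_0,\eta/2)$-even code with probability at least $3/4$.
\item Its expected size $M$ is at most $nd_02^{\min\{a,c\}}$.
\item If $2aj\le n$ and $h\ge0$, the expected number of sets $S$ of $j$ words with $|\Un S|\le aj-h$ is at most $(2^aM)^j(2aj/n)^h$.
\end{enumerate}
\end{lem}
\begin{proof}
For the first item, each of the at most $n^{c+1}$ relevant numbers is binomial with mean $d_0$. Chernoff's bound with $\delta=\eta/4$ bounds the total probability of failure by $2n^{c+1}e^{-\eta^2d_0/48}\le1/4$.

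For the second, $M=d_0\frac{a+b}a\binom na/\binom{a+b}a$. The quotient of the binomial coefficients equals $\prod_{l=1}^a\frac{b+c+l}{b+l}$ and also $\prod_{l=1}^c\frac{a+b+l}{b+l}$, and all these factors are at most $2$.

For the third, the expected number is at most $M^j$ times the probability that $j$ independent uniform $a$-sets have a union of size at most $aj-h$. Draw their $aj$ cards one by one. Whatever came before, a draw repeats an earlier card with probability at most $aj/(n-a)\le2aj/n$. At least $h$ draws must do so, and there are at most $2^{aj}$ choices for the set of these draws.
\end{proof}

\begin{thm}\label{thm.three}
Let $0<\eps<1$.
\begin{enumerate}
\item If $c\ge3$ and $a\le2$, then there is no $b$ for which $(a,b,c)$ has a solution.
\item If $c\ge1$ and $a\ge3$, then $(a,b,c)$ has an $\eps$-safe solution for all sufficiently large $b$. For such $b$, the least length $L$ of a solution satisfies
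\[ 2\Big\lfloor\log_a\frac{a+c}2\Big\rfloor-1\ \le\ L\ \le\ 2\lceil\log_{a-1}c\rceil+4, \]
and so does the least length of an $\eps$-safe solution.
\end{enumerate}
\end{thm}
\begin{proof}
The first item and the lower bound are Propositions~\ref{prop.length} and~\ref{prop.two}, which do not assume $a\le b$. For the upper bound take $g=2w(w+1)$ and $T=\lceil\log_{a-1}c\rceil+1$. By Proposition~\ref{prop.protocol} and Lemma~\ref{lem.typeone}, it suffices to find a $(d_0,\eta)$-even code of type~I.

Let $b$ tend to infinity. Then $g$, $T$, $\eta$ and $q$ are constant, so $d_0=O(\ln n)$, $\rho\to0$ and $M=O(n\ln n)$. By Lemma~\ref{lem.random} with $h=j+1$, the expected number of sets of $j\le g$ words that violate $(1,g)$-sparsity is $O((\ln n)^j/n)$. So for large $b$ there is a code that is $(1,g)$-sparse and $(d_0,\eta/2)$-even.

Delete all words that share two or more cards with another word. We claim that no card $x$ lies in three deleted words. Otherwise, let $K_1$ be one of them, and let $L_1\neq K_1$ share two cards with $K_1$. Let $K_2\notin\{K_1,L_1\}$ be another of them, and let $L_2\neq K_2$ share two cards with $K_2$. If $L_2\in\{K_1,L_1\}$, we have three words with at most $3a-4$ cards in total. If not, we have four words with at most $4a-5$ cards. Both contradict sparsity.

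So each number in the definition of evenness drops by at most $2$. As $(e^{-\eta/2}-e^{-\eta})d_0\ge\eta d_0/4\ge2$, what remains is a $(d_0,\eta)$-even code, and it has type~I.
\end{proof}

\begin{thm}\label{thm.threshold}
For every $0<\eps<1$ there is $\gamma>0$ such that the following holds whenever $(\ln b)^2\le a\le b$.
\begin{enumerate}
\item If $c\le\gamma b$, then $(a,b,c)$ has an $\eps$-safe solution of length $O(\log(2+c/a))$.
\item If $c>6b/(1-\eps)$, then $(a,b,c)$ has no $\eps$-safe solution of any length.
\end{enumerate}
\end{thm}
\begin{proof}
The second item is Proposition~\ref{prop.strong}. For the first, we choose a small $\gamma_1\le1/3$ depending on $\eps$, and then $\gamma\le\gamma_1/100$ depending on $\eps$ and $\gamma_1$. Implied constants depend on $\eps$ only. Note that $n\le3b$, and that $b\ge1/\gamma$ because $c\ge1$.

\paragraph*{Case $a\le\gamma_1b$}
Take $g$ and $m$ as for type II, and $T=\lceil\log_{5/3}m\rceil+1=O(\log(2+c/a))$. By Proposition~\ref{prop.protocol} and Lemma~\ref{lem.typetwo}, it suffices to find a $(d_0,\eta)$-even code of type~II.

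We have $T=O(\ln n)$, and $q$ and $d_T$ are bounded by a polynomial in $n$. So $\ln d_0=O((\ln n)^2)=O(a)$. Hence there is a constant $\Lambda$, depending on $\eps$ only, with $nd_04^a\le e^{\Lambda a}$. We choose $\gamma_1$ such that $e^\Lambda(136\gamma_1)^{1/30}\le1/4$. Then $\binom{a+b-1}{a-1}\ge(b/a)^a/n\ge e^{\Lambda a}/n\ge d_0$, so $\rho\le1$.

For $j\le g$ we have $2aj/n\le68w/n\le136\gamma_1$. Apply Lemma~\ref{lem.random} with $h=aj/30$. The expected number of sets of $j$ words that violate $(a/30,g)$-sparsity is at most
\[ \big(e^\Lambda(136\gamma_1)^{1/30}\big)^{aj}\le4^{-j}. \]
The sum over $j\ge1$ is at most $1/3$. So with positive probability the random family is both sparse and even.

\paragraph*{Case $a>\gamma_1b$}
Now $c\le a/100$ and $n\le3a/\gamma_1$, and $a>\gamma_1/\gamma$ is as large as we wish. Take $T=0$ and $g=1$, so that $d_0=O(n^2)$. For large $a$ we have $\binom{a+b-1}{a-1}\ge2^a/n\ge d_0$, so $\rho\le1$. Two words inside one $w$-set share at least $a-c$ cards. The expected number of such pairs of words is at most
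\[ M^2\binom ac\Big(\frac an\Big)^{a-c}\le(nd_0)^2\,8^c\binom ac2^{-a}\le(nd_0)^2\,2^{-a/2}. \]
This is below $1/2$ if $\gamma$ is small enough. So there is a $(d_0,\eta)$-even code in which every $w$-set is $0$-resolvable, and Proposition~\ref{prop.protocol} applies.
\end{proof}

\section{Conclusions and further research}

We studied which card deals can be communicated safely by public announcements, when there is no limit on their number. For $\eps$-safety and $(\ln b)^2\le a\le b$ we determined the largest hand for Eve up to a constant factor. For $c\ge3$ we determined the smallest hand for Alice exactly, and for large $b$ we determined the least number of announcements up to a constant factor. We also showed that the original problem has no solution once $c$ exceeds a constant times $a^2b$.

Some things are not settled here. For plain safety our bounds on $c$ differ by a factor of order $a^2$. For fixed $a\ge3$ we do not know whether $b$ can be taken polynomial in $c$, and we have not classified the sizes with $a=2$ and $c\le2$. Our protocols are almost perfectly secure, and we do not know whether the perfect security of~\cite{swanson} can be reached in the same range. Finally, the codes are found by a random choice and the announcements are long. Explicit codes with short descriptions of the colourings would be of interest.

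\begin{thebibliography}{99}

\bibitem{albert} M.H.~Albert, R.E.L.~Aldred, M.D.~Atkinson, H.~van Ditmarsch, and C.C.~Handley. Safe communication for card players by combinatorial designs for two-step protocols. \emph{Australasian Journal of Combinatorics}, 33:33--46, 2005.

\bibitem{ar} M.~Alekhnovich and A.~Razborov. Lower bounds for polynomial calculus: non-binomial case. In \emph{Proc.\ 42nd FOCS}, 2001.

\bibitem{bjks} Z.~Bar-Yossef, T.S.~Jayram, R.~Kumar, and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{Journal of Computer and System Sciences}, 68(4):702--732, 2004.

\bibitem{berinde} R.~Berinde, A.~Gilbert, P.~Indyk, H.~Karloff, and M.~Strauss. Combining geometry and combinatorics: a unified approach to sparse signal recovery. In \emph{Proc.\ 46th Allerton Conference}, 2008.

\bibitem{additive} A.~Cord\'on-Franco, H.~van Ditmarsch, D.~Fern\'andez-Duque, J.J.~Joosten, and F.~Soler-Toscano. A secure additive protocol for card players. \emph{Australasian Journal of Combinatorics}, 54, 2012.

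\bibitem{colouring} A.~Cord\'on-Franco, H.~van Ditmarsch, D.~Fern\'andez-Duque, and F.~Soler-Toscano. A colouring protocol for the generalized Russian cards problem. \emph{Theoretical Computer Science}, 495:81--95, 2013. arXiv:1207.5216.

\bibitem{geometric} A.~Cord\'on-Franco, H.~van Ditmarsch, D.~Fern\'andez-Duque, and F.~Soler-Toscano. A geometric protocol for cryptography with cards. \emph{Designs, Codes and Cryptography}, 74, 2015. arXiv:1301.4289.

\bibitem{russian} H.~van Ditmarsch. The Russian cards problem. \emph{Studia Logica}, 75:31--62, 2003.

\bibitem{bapal} H.~van Ditmarsch and T.~French. Quantifying over Boolean announcements. \emph{Logical Methods in Computer Science}, 18(1), article 20, 2022. arXiv:1712.05310.

\bibitem{three} H.~van Ditmarsch and F.~Soler-Toscano. Three steps. In \emph{Proc.\ CLIMA XII}, Springer, 2011.

\bibitem{fpr} M.J.~Fischer, M.S.~Paterson, and C.~Rackoff. Secret bit transmission using a random deal of cards. Technical Report YALEU/DCS/TR-792, Yale University, 1990.

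\bibitem{fw} M.J.~Fischer and R.N.~Wright. Bounds on secret key exchange using a random deal of cards. \emph{Journal of Cryptology}, 9(2):71--99, 1996.

\bibitem{almost} E.~Landerreche and D.~Fern\'andez-Duque. A case study in almost-perfect security for unconditionally secure communication. \emph{Designs, Codes and Cryptography}, 83, 2017. arXiv:1506.04188.

\bibitem{rajsbaum} S.~Rajsbaum. A distributed computing perspective of unconditionally secure information transmission in Russian cards problems. arXiv:2009.13644, 2020.

\bibitem{swanson} C.M.~Swanson and D.R.~Stinson. Combinatorial solutions providing improved security for the generalized Russian cards problem. \emph{Designs, Codes and Cryptography}, 72, 2014. arXiv:1207.1336.

\end{thebibliography}

\end{document}
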